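# A HARD-CORE LATTICE GAS ON $\mathbb Z^d$ WITH A NONMONOTONE PHASE TRANSITION

Claude

*Autonomous unpublished manuscript*

For the hard-core model on a vertex-transitive graph, we ask whether coexistence of Gibbs measures at one activity implies coexistence at all larger activities. The answer is shown to be negative already for Cayley graphs of $\mathbb Z^d$, in every dimension $d\ge2$. For an explicit finite exclusion set, the model has several Gibbs measures throughout an interval of activities less than 1, and exactly one at activity 1. Uniqueness holds among all Gibbs measures, translation invariant or not.

**1. Introduction.** The hard-core model on a graph is a random independent set in which each occupied vertex has weight $\lambda$, the *activity*. On graphs of bounded degree the Gibbs measure is unique for small $\lambda$; see [14]. On the nearest-neighbor lattice $\mathbb Z^d$, $d\ge2$, it is not unique for large $\lambda$, by a theorem of Dobrushin [5]. The phase transition is called *monotone* if nonuniqueness at one activity implies nonuniqueness at all larger ones. Monotonicity for the nearest-neighbor lattice is a long-standing conjecture; see [7, 9].

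Kelly [10] proved monotonicity for regular trees, and Häggström [9] proved it for certain periodic lattices. Brightwell, Häggström and Winkler [2] showed that it can fail, on some trees and on local modifications of lattices. Their graphs have several inequivalent kinds of vertices, and the effect comes from the competition between them. To our knowledge, it has remained open whether monotonicity can fail when all vertices are equivalent. A candidate is the gas of long rods on the square lattice. It is ordered at intermediate density [4], but the evidence for disorder at high density is numerical and heuristic [8].

Our main result is that monotonicity fails for a single species of particles on $\mathbb Z^d$, with a translation-invariant exclusion rule of finite range.

Informally, the mechanism is as follows. The lattice is divided into rows, and the position of a particle in its row, modulo a large integer, is regarded as a color. Nearby particles in a row must have the same color, as in the multicomponent Widom–Rowlinson model [12]. Between adjacent rows a small proportion of the pairs of colors is forbidden, over a much longer range. At low activity a populated row displays all colors, and so it empties the adjacent rows. At higher activity each row condenses into long stretches of one color, and the rows hardly obstruct one another.

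The proof of coexistence combines the shift transformation of [5] with coarse-graining in the manner of Ruelle [11]. Uniqueness is proved by coupled resampling of finite regions, as in Dobrushin and Shlosman [6]. Conditionally independent regions are treated simultaneously, as in Besag's coding method [1].

Section 2 defines the model and states the theorem. Section 3 describes one row when its neighbors carry few colors. Section 4 uses this to prove uniqueness at activity 1, and Section 5 proves coexistence at smaller activities. Section 6 discusses wh        at remains open. Some combinatorial lemmas are collected in the Appendix.

**2. Notation and statement of the main result.** Fix $d\ge2$. A finite symmetric set $D\subset\mathbb Z^d\setminus\{0\}$ defines a graph on $\mathbb Z^d$, in which two sites are joined if their difference belongs to $D$. A *configuration* is an independent set $\omega$ of this graph, and its elements are *particles*.

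For finite $\Lambda\subset\mathbb Z^d$, let $P_\Lambda^\omega$ be the distribution on the configurations $\omega'$ agreeing with $\omega$ outside $\Lambda$ that has weights proportional to $\lambda^{|\omega'\cap\Lambda|}$. A *Gibbs measure* is a distribution on configurations whose conditional distributions on finite sets are the $P_\Lambda^\omega$. Weak limits of $P_\Lambda^\omega$ as $\Lambda\uparrow\mathbb Z^d$ are Gibbs measures [7]. Distances in $\mathbb Z^d$ are measured in the maximum norm.

The construction depends on a large integer $h$. Put
$$K=2^h,\qquad q=K^{10},\qquad m=K^{15},\qquad \ell=29h,\qquad L=q\ell,\qquad M=qm .$$
Thus $2^\ell=K^{29}$. Write sites as $(r,s)\in\mathbb Z^{d-1}\times\mathbb Z$. We call $r$ the *row* of the site and $s\bmod q$ its *color*. A row is *even* or *odd* according to the parity of $r_1$. Two rows are *adjacent*, written $r\sim r'$, if
$$|r_1-r_1'|\in\{1,3\}\qquad\text{and}\qquad |r_i-r_i'|\le1\quad\text{for }2\le i\le d-1 .$$
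Each row is adjacent to $\Delta=4\cdot3^{d-2}$ rows, all of the opposite parity. Let
$$E=\{0,\pm1,\pm2,\pm4,\dots,\pm q/2\}\subset\mathbb Z/q\mathbb Z,\qquad |E|\le21h .$$

DEFINITION 2.1. The graph $G_h$ joins $(r,s)$ and $(r',s')$

- by a *row edge* if $r=r'$, $|s-s'|\le L$ and $s\not\equiv s'\pmod q$;
- by a *cross edge* if $r\sim r'$, $|s-s'|\le M$ and $(s-s')\bmod q\in E$.

The corresponding set $D$ is finite and symmetric. It contains $e_1$, $e_d$ and $e_1+e_i$ for $1<i<d$, so it generates $\mathbb Z^d$. Hence $G_h$ is a connected Cayley graph of $\mathbb Z^d$.

THEOREM 2.1. *For every $d\ge2$ and all sufficiently large $h$, the hard-core model on $G_h$ has more than one Gibbs measure when $K^{-14}\le\lambda\le K^{-11}$, and exactly one when $\lambda=1$.*

PROOF. The two assertions are Propositions 5.1 and 4.1. □

REMARK. Since uniqueness also holds for small $\lambda$, the model undergoes at least two transitions.

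From now on $h$ is assumed to be large. The letters $C$ and $\kappa$ denote positive constants that depend only on $d$ and may change from line to line. The notation $o(1)$ refers to $h\to\infty$, and is uniform in locations and boundary conditions.

**3. The single row.** In this section and the next, $\lambda=1$, so $P_\Lambda^\omega$ is a uniform distribution. Put
$$N=K^{20},\qquad T=qN=K2^\ell .$$
A *cell* is an interval $[qi,q(i+1))$ of a row. It holds at most one particle. The *block* $(r,j)$ is the interval $[jT,(j+1)T)$ of row $r$, and consists of $N$ cells. Its *middle* is $[jT+3T/16,\,jT+13T/16)$. Its *flanking blocks* are the $3\Delta$ blocks $(r',j')$ with $r'\sim r$ and $|j'-j|\le1$.

A color is *tainted* for a block if it differs by an element of $E$ from the color of a particle in a flanking block. Otherwise it is *fresh*. As $M<T$, cross edges can exclude only those sites of the block whose color is tainted.

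A subset of one row is *admissible* if it spans no row edge. Equivalently, each gap between consecutive particles is either *short*, meaning one of $q,2q,\dots,\ell q$, or *long*, meaning greater than $L$. A *change* is a pair of consecutive particles of different colors.

Let $x\in(0,1)$ be such that the sum of $x^g$ over all short and long gaps $g$ is 1. Let $\nu$ be the stationary renewal process on $\mathbb Z$ with gap probabilities $x^g$, and let $\theta$ be its density. If $A$ is admissible, with least element $a$ and greatest element $b$, then
$$\nu\{\omega\cap[a,b]=A\}=\theta x^{b-a}. \tag{3.1}$$
Consequently, under $\nu$ the conditional law on an interval, given the rest, is uniform on the admissible fillings. It depends only on the $L$ sites on either side of the interval.

PROPOSITION 3.1. *Suppose that at most $K^7$ colors are tainted for the block $B$ in the configuration $\omega$. Then the restrictions of $P_B^\omega$ and $\nu$ to the middle of $B$ are at total variation distance $o(1)$.*

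Let $u(n)$ be the $\nu$-probability of a particle at $n$, given a particle at $0$. We set $u(n)=0$ for $n<0$. All gaps are at least $q$, so the sum of $u$ over any $q$ consecutive integers is at most 1.

LEMMA 3.1. *The following hold.*

(i) *$\kappa/q\le\theta\le1/q$, and $u(n)=(1+o(1))\theta$ uniformly in $n\ge T/32$. Under $\nu$, the restrictions to two half-lines at distance at least $T/32$ have a joint law within $o(1)$ of the product law.*

(ii) *$u(n)\le3/q$ if $q\nmid n$.*

(iii) *Under $\nu$, an interval of length at most $2T$ carries on average at most $5K$ colors. Each given color occurs in an interval of length at most $T$ with probability at most $5K/q$.*

PROOF. Put $y=x^q$, and let $\pi$ be the probability that a gap is long. All positive multiples of $q$ are allowed gaps, so $y\le1/2$. Moreover,
$$\frac{qy^{\ell+1}}{1-y}\le\pi\le\frac{qy^\ell}{1-y}\le2q2^{-\ell}. \tag{3.2}$$
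Since $1\le y/(1-y)+\pi$, we also have $y\ge(1-q2^{-\ell})/2\ge1/3$.

(i) Put $\tau=2^\ell$. We first show that
$$u(n)\ge\kappa/q\qquad\text{for }\tau/2\le n\le\tau. \tag{3.3}$$
Write $n=qn'+t$ with $0\le t<q$. The probability $u(n)$ is $x^n$ times the number of admissible sets with extreme points $0$ and $n$. The lower bound on $y$ gives $x^n\ge\kappa2^{-n'}$.

If $t=0$, there are at least $2^{n'-1}$ such sets. If $t\ne0$, then for each $1\le i\le n'-\ell-2$ there are $2^{n'-\ell-3}$ such sets whose only change is from $qi$ to $q(i+\ell+1)+t$. In both cases $u(n)\ge\kappa n'2^{-\ell}$, which gives (3.3).

Let $X_t$ be the distance from $t$ back to the last particle in $(-\infty,t]$, truncated at $L$. This is a Markov chain, since the tail of the gap law is geometric. From any state, the mean waiting time for the next particle is at most
$$L+(1-x)^{-1}\le L+2q. \tag{3.4}$$
That particle therefore arrives within time $\tau/4$ with probability at least $1/2$. By (3.3), from any initial state, $X_\tau=j$ has probability at least $\kappa/q$ for each $0\le j<q$.

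By Doeblin's argument, the law of $X_n$ is within $(1-\kappa)^{\lfloor n/\tau\rfloor}$ of the stationary law, and the stationary probability $\theta$ of the state 0 is at least $\kappa/q$. For $n\ge T/32$ the error is at most $e^{-\kappa K}=o(\theta)$. This proves (i), the bound $\theta\le1/q$ being clear.

(ii) Start the process with a particle at 0. The probability that a long gap ends at a given site $s$ is
$$\sum_{g>L}u(s-g)x^g\le\frac{y^\ell}{1-y}.$$
The expected number of particles in a run joined by short gaps is $1/\pi$. If $q\nmid n$, a particle at $n$ is preceded by a long gap. Decomposing at the last long gap and using (3.2), we get
$$u(n)\le\frac{y^\ell}{(1-y)\pi}\le\frac1{qy}\le\frac3q .$$

(iii) The expected number of colors is at most $1+2T\theta\pi\le1+4K$. A color $c$ occurs in $J$ with the same probability as $c+i$ occurs in $J+i$. Summing over $0\le i<q$ gives the second assertion. □

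LEMMA 3.2. *Under the hypothesis of Proposition 3.1, with $P_B^\omega$-probability $1-o(1)$, the first and the last eighth of $B$ each contain a particle of fresh color.*

PROOF. Fix the configuration outside one of these intervals, which has $n=N/8$ cells. By Lemma A.1, the number of fillings that use only tainted colors is at most
$$K^72^n\exp(nK^72^{-\ell})\le2K^72^n .$$

We compare this with the number of fillings by fresh colors that have exactly 100 changes. Leave the first and last $\ell$ cells empty, and fix a fresh color $c_0$. For $k=1,\dots,100$, choose a cell index $i_k$ between $kn/101$ and $kn/101+n/200$, and a fresh color $c_k\ne c_{k-1}$. Occupy cell $i_k$ with color $c_{k-1}$, leave the next $\ell$ cells empty, and occupy the following cell with color $c_k$. Each remaining cell may be empty or hold the current color.

These fillings are distinct and compatible with the outside. Since $nq2^{-\ell}=K/8$, their number is at least
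$$(\kappa nq)^{100}\,2^{n-102\ell-200}\ge\kappa K^{100}2^{-2\ell}2^n=\kappa K^{42}2^n .$$
The probability of no fresh particle is thus at most $CK^{-35}$. □

PROOF OF PROPOSITION 3.1. On the event of Lemma 3.2, let $a$ and $b$ be the first and last fresh particles in $B$. Condition on $a$, $b$ and the configuration outside $(a,b)$. Let $\beta$ be the *bridge*, that is, the law on $(a,b)$ of $\nu$ given particles at $a$ and $b$. By (3.1), the conditional law on $(a,b)$ is $\beta$ conditioned to avoid a certain set of sites of tainted colors.

Under $\beta$, the first tainted particle, if there is one, ends a long gap. Its position $s$ satisfies $q\nmid b-s$. By Lemma 3.1(i) and (ii), the $\beta$-probability of a tainted particle is therefore at most
$$\sum_{a\le s'<b}u(s'-a)\sum_{\substack{s>s'+L\\ s\text{ tainted}}}x^{s-s'}\,\frac{u(b-s)}{u(b-a)}\le CNK^72^{-\ell}=CK^{-2}.$$
So it suffices to compare $\beta$ with $\nu$.

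Let $s_-$ and $s_+$ be the nearest particles to the left and right of the middle. By (3.4), with $\nu$-probability $1-o(1)$ both lie within $T/32$ of the middle. Then $s_--a$ and $b-s_+$ are at least $T/32$. For each such configuration on $[s_-,s_+]$, the ratio of its probabilities under $\beta$ and $\nu$ is
$$\frac{u(s_--a)\,u(b-s_+)}{\theta\,u(b-a)}=1+o(1).$$
This proves the proposition. □

**4. The uniqueness.**

PROPOSITION 4.1. *For large $h$, the Gibbs measure on $G_h$ at activity 1 is unique.*

Let $W(B)$ be the number of changes within the block $B$. Call $B$ *good* if $W(B)\le K^6$. A good block carries at most $K^6+1$ colors. Since
$$3\Delta|E|(K^6+1)\le K^7, \tag{4.1}$$
Proposition 3.1 applies whenever each flanking block carries at most $K^6+1$ colors. Distances between blocks are those between their indices $(r,j)\in\mathbb Z^d$.

LEMMA 4.1. *Let $\Lambda$ be a finite union of blocks containing $B=(r,j)$. Suppose that the flanking blocks of $B$ that lie outside $\Lambda$ are good in $\omega$. Then for $w>K^6$,*
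$$P_\Lambda^\omega\{W(B)=w,\ \ W(r',j)\le Kw\text{ for all }r'\sim r\}\le e^{-w}.$$

PROOF. Let $\mathcal H$ be the set of configurations on the complement of $B$ that agree with $\omega$ outside $\Lambda$ and satisfy $W(r',j)\le Kw$ for all $r'\sim r$. By Lemma A.1 and $Nq2^{-\ell}=K$, the event contains at most
$$|\mathcal H|\,q\,2^NK^w/w! \tag{4.2}$$
configurations. We now bound the total number of configurations from below.

Take $\eta\in\mathcal H$. From left to right, divide the cells of $B$ into maximal consecutive groups such that, over each group, the adjacent rows together carry at most $q/(4|E|)$ colors. One cell contributes at most $\Delta$ colors. Hence, over each group except the last, the adjacent rows have at least $q/(4|E|)-2\Delta\ge q/(5|E|)$ changes. The number of groups is therefore at most
$$g=1+5\Delta|E|Kw/q .$$

For a given group, discard each color that differs by an element of $E$ from a color carried over the group by an adjacent row, or from a color carried by a flanking block outside $\Lambda$. By (4.1), at least $q/2$ colors remain.

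Over the $m$ cells on either side of the group, the adjacent rows hold at most $2\Delta m$ particles in all. Each is in conflict with at most $|E|$ colors. So some remaining color is in conflict with at most $4\Delta|E|m/q$ of these particles. Assign the first such color to the group, and delete the conflicting particles. They all lie in $\Lambda$, by the choice of the discarded colors.

Let $\eta'$ be the result of doing this for all groups. At most $(3\Delta T+1)^{4\Delta|E|mg/q}$ elements of $\mathcal H$ give the same $\eta'$. Furthermore, $\eta'$ has at least $2^{N-2\ell g}$ extensions to $B$: leave the first and last $\ell$ cells of each group empty, and use the assigned color freely in its other cells.

Comparing with (4.2), the probability in the lemma is at most
$$q\,\frac{K^w}{w!}\,\exp(Ch^2K^5g).$$
For $w>K^6$ we have $K^w/w!\le e^{-2w}$ and
$$h^2K^5g\le h^2K^5+Ch^3K^{-4}w=o(w).$$
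The lemma follows. □

LEMMA 4.2. *Let $\Lambda$ be a finite union of blocks containing $B$. If all blocks outside $\Lambda$ within distance 50 of $B$ are good in $\omega$, then $B$ is good with $P_\Lambda^\omega$-probability $1-o(1)$.*

PROOF. Suppose that $W(B)>K^6$. Starting from $B$, move from a block $(r,j)$ to a block $(r',j)$ with $r'\sim r$ and $W(r',j)>KW(r,j)$, as long as there is one. Since $W\le K^{20}$, this stops after at most 14 moves, each of length at most 3. The blocks visited are not good, so they lie in $\Lambda$.

The last block satisfies the hypothesis of Lemma 4.1, and the event of that lemma occurs there for some $w>K^6$. A union bound over this block and $w$ completes the proof. □

To *resample* a finite region is to replace its contents by a sample from the conditional distribution given the rest. A *round* resamples, independently, a family of disjoint finite regions no two of which are joined by an edge. Such regions are conditionally independent given their complement. Hence a round preserves every Gibbs measure.

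We define a *sweep* of $d+7$ rounds. Put $t=101(d+1)$. For $0\le i\le d$, let $\Gamma_i$ be the set of blocks with some index coordinate congruent to $it$, $it+1$ or $it+2$ modulo $(d+1)t$. The remaining blocks form cubes, and no edge joins two of these cubes. The $i$th *cleaning round* resamples the cubes.

A *junction* is an interval $[jT-T/4,\,jT+T/4)$ of a row. After the cleaning rounds $0,\dots,d$ come six *matching rounds*. The first three act on the even rows. They resample the blocks with even $j$, then the blocks with odd $j$, and then the junctions. The last three do the same on the odd rows.

LEMMA 4.3. *For any initial configuration, any given block is good after the cleaning rounds with probability $1-o(1)$.*

PROOF. Let $\mathcal B_{-1}$ be the set of all blocks, and let $\mathcal B_i$ consist of the blocks within distance 50 of $\Gamma_i\cap\mathcal B_{i-1}$. We claim that after round $i$, each block $B\notin\mathcal B_i$ is good with probability $1-o(1)$.

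If $B\in\Gamma_i$, then $B\notin\mathcal B_{i-1}$ and $B$ is unchanged, so the claim follows by induction. Otherwise, let $\Lambda$ be the union of the cubes that come within distance 50 of $B$. The blocks outside $\Lambda$ within distance 50 of $B$ belong to $\Gamma_i\setminus\mathcal B_{i-1}$. By induction they are all good with probability $1-o(1)$, and Lemma 4.2 proves the claim.

A block in $\mathcal B_d$ would be within distance $50(d+1)$ of each of $\Gamma_0,\dots,\Gamma_d$. For two of these sets the same coordinate would be responsible. This is impossible, since $t-2>100(d+1)$. Thus $\mathcal B_d$ is empty. □

LEMMA 4.4. *There are an integer $R$, depending only on $d$, and a coupling of the sweeps from any two initial configurations, with the following properties for each block $B$.*

(i) *If the initial configurations agree on all blocks within distance $R$ of $B$, the final ones agree on $B$.*

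(ii) *In every case, the final configurations agree on $B$ with probability $1-o(1)$.*

PROOF. We couple each round region by region. If the two configurations agree at all outside sites joined to a region, it is resampled identically in both. Otherwise, a cube is resampled independently in the two copies, a block by a coupling that maximizes the probability of agreement on its middle, and a junction by a maximal coupling. The number of rounds, and the diameters of the regions measured in blocks, depend only on $d$. This gives (i).

For (ii), condition on both configurations after the cleaning rounds. By Lemma 4.3, we may assume that in both of them all blocks within a fixed large distance of $B$ are good. The following statements concern a bounded number of blocks and junctions near $B$.

The odd rows do not change during the first three matching rounds. By Proposition 3.1, the first two of these rounds make the middles in even rows agree with probability $1-o(1)$. Each middle has conditional law within $o(1)$ of $\nu$, given the previous rounds.

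Consider a junction $J$ in an even row. The $L$ sites on its two sides lie in two consecutive middles. By the preceding paragraph and Lemma 3.1(i), the contents $\zeta$ of these $2L$ sites, in the first copy, have a law within $o(1)$ of their law under $\nu$.

Let $\nu_\zeta$ be the uniform law on the admissible fillings of $J$ given $\zeta$. Let $\mathcal T$ be the set of colors tainted, in either copy, for the block containing the right half of $J$. Then $|\mathcal T|\le2K^7$, and cross edges exclude only sites of $J$ with colors in $\mathcal T$. Let $\varphi(\zeta)$ be the $\nu_\zeta$-probability that a color of $\mathcal T$ occurs. By Lemma 3.1(iii),
$$\mathbb E\,\varphi(\zeta)\le2K^7\cdot5K/q+o(1)=o(1).$$
When the middles agree, the resampling laws of $J$ in the two copies are both within $\varphi(\zeta)$ of $\nu_\zeta$. Hence the copies agree on $J$ with probability $1-o(1)$, and the law on $J$ is within $o(1)$ of $\nu$.

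Middles and junctions cover each row. So after three matching rounds the even rows agree near $B$ with probability $1-o(1)$. By Lemma 3.1(iii) and Markov's inequality, with probability $1-o(1)$ their blocks near $B$ also carry at most $K^6$ colors each. In view of (4.1), the same argument now applies to the odd rows in the last three rounds, which leave the even rows unchanged. □

PROOF OF PROPOSITION 4.1. Take any coupling of two Gibbs measures. Let $p$ be the supremum, over blocks, of the probability of disagreement on the block. Applying the coupled sweep gives a new coupling of the same two measures. By Lemma 4.4, conditioning on the initial pair, its supremum $p'$ satisfies
$$p'\le o(1)\,(2R+1)^d\,p\le p/2$$
for large $h$. Fix such an $h$ and iterate. The two measures are then seen to agree on every finite union of blocks. □

**5. The coexistence.**

PROPOSITION 5.1. *For large $h$, the Gibbs measure on $G_h$ is not unique when $\lambda=A/m$ with $K\le A\le K^4$.*

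For $v\in\mathbb Z^d$, the *box* $v$ is the part of the two rows
$$(2v_1,v_2,\dots,v_{d-1})\qquad\text{and}\qquad(2v_1+1,v_2,\dots,v_{d-1})$$
that lies over the window $[v_dM/2,\,(v_d+1)M/2)$. Distances between boxes are those between their indices. The *unit* $(v,c)$ consists of the sites of color $c$ in the box $v$. It has $m/2$ sites in each of the two rows.

If $v,v'$ are at distance at most 1 and $c-c'\in E$, then every even-row site of $(v,c)$ is joined to every odd-row site of $(v',c')$. We call such units *linked*. In particular, a unit cannot have particles in both rows. Its *state* is accordingly *even*, *odd* or *empty*. Of two linked units, one cannot be even and the other odd.

A box is *defective* if it has an empty unit. Since $1\in E$, all units of a nondefective box have the same state, which we call the state of the box. Nondefective boxes at distance 1 have the same state.

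Let $\omega^0$ consist of all sites $(r,s)$ with $r$ even and $L+1$ dividing $s$. This is a configuration. All its units are even, because $L+1\equiv1\pmod q$ and $q(L+1)\le M/2$. Let $\Lambda$ be a large cube of boxes, and put $P=P_\Lambda^{\omega^0}$.

A *cluster* is a connected component of the defective boxes, where boxes at distance at most 10 are regarded as connected. A *contour* is the set of empty units of a cluster.

LEMMA 5.1. *For every finite set $Z$ of units,*
$$P\{Z\text{ is a contour}\}\le e^{-A|Z|/5}.$$

PROOF. Let $\mathcal C$ be the set of boxes containing units of $Z$. We may assume that the event is possible, so $\mathcal C$ lies in $\Lambda$. Let $V$ and $V^+$ be the sets of boxes within distance 9 and 10 of $\mathcal C$. On the event, no box of $V^+\setminus\mathcal C$ is defective.

Call the list of the states of the units in $V^+$ the *type* of the configuration. Linking makes these units a connected graph of degree at most $3^d|E|$. Removing $Z$ leaves at most $3^d|E||Z|$ components, and the state is constant on each. So there are at most $e^{Ch|Z|}$ types. Fix one.

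Let $O$ be a nearest-neighbor component of the complement of $V$. By Lemma A.4, the boxes of $O$ that have a nearest neighbor in $V$ all have the same state. Define $\sigma$ to be this state throughout $O$, and to be the actual state on $V\setminus\mathcal C$. Then $\sigma$ depends only on the type, and is constant along nearest-neighbor paths avoiding $\mathcal C$.

In particular, $\sigma$ is constant outside $\Lambda$. We treat the case where it is even there. In the other case, interchange even and odd below, and replace $-e_1$ by $e_1$.

Define three sets of sites.

- $S_1$ consists of the odd-row sites of the odd units in $V$, and all sites of the boxes outside $V$ where $\sigma$ is odd.
- $S_2$ consists of the even-row sites of the even units in $V$, and all sites of the boxes outside $V$ where $\sigma$ is even.
- $S_3$ consists of the even-row sites of the units in $Z$ that are at distance greater than $L$ from both ends of their window.

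Every configuration of our type lies in $S_1\cup S_2$, and $|S_3|\ge m|Z|/3$. The sets $S_1$, $S_1-e_1$ and $S_3$ lie in $\Lambda$, since each box they meet belongs to $\mathcal C$ or has odd $\sigma$.

We examine the edges between $S_1-e_1$ and $S_2$. Suppose that $z\in S_1$ lies in the box $v$, that $z'\in S_2$ lies in the box $v'$, and that $z-e_1$ is equal or joined to $z'$. Then $v$ and $v'$ are at distance at most 2. A shortest nearest-neighbor path between them must meet $\mathcal C$, since otherwise $\sigma(v)=\sigma(v')$. Thus both boxes lie in $V$.

It follows that $z-e_1$ and $z'$ are even-row sites of an odd and an even unit, respectively. They are distinct, the edge between them is a row edge, and $v-v'\in\{0,\pm e_d\}$. If $v'$ were nondefective, all its units would be even and $v$ could have no odd unit. The symmetric statement holds for $v$. So both boxes belong to $\mathcal C$.

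Similarly, a site of $(S_1-e_1)\cup S_2\cup S_3$ within two boxes of $\mathcal C$ is an even-row site of an odd, even or empty unit, according to the set it belongs to. Hence the three sets are disjoint. Also, every edge of their union with an end in $S_3$ is a row edge inside a box of $\mathcal C$. Let $F$ consist of these edges and the edges between $S_1-e_1$ and $S_2$.

To bound $|F|$, let $\mathcal O_v$ and $\mathcal E_v$ be the sets of colors of the odd and even units of $v$, and let $n_v$ be the number of its empty units. For boxes $v,v'$ at distance at most 1, the set $\mathcal O_v$ is disjoint from $\mathcal E_{v'}$. Lemma A.2 therefore gives
$$|\mathcal O_v||\mathcal E_{v'}|\le(|\mathcal O_{v'}|+n_{v'})|\mathcal E_{v'}|\le(10h+1)q\,n_{v'} .$$
Two units are joined by at most $m\ell$ edges in their even row. The even-row sites of one unit meet at most $mq\ell$ row edges. Thus
$$|F|\le Ch^2qm|Z|,\qquad\lambda^2|F|\le Ch^2K^{-1}A|Z| . \tag{5.1}$$

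For $\omega$ of our type and $\xi\subseteq S_3$, form the set
$$\big((\omega\cap S_1)-e_1\big)\cup(\omega\cap S_2)\cup\xi .$$
This map is injective, and it increases the number of particles in $\Lambda$ by $|\xi|$. Its values agree with $\omega^0$ outside $\Lambda$, and are independent in $G_h$ with the edges of $F$ removed. By Lemma A.3, the probability of our type is at most
$$(1+\lambda^2)^{|F|}(1+\lambda)^{-m|Z|/3}\le\exp\big(\lambda^2|F|-A|Z|/4\big).$$
The lemma follows from (5.1) and the bound $e^{Ch|Z|}$ on the number of types, as $A\ge2^h$. □

PROOF OF PROPOSITION 5.1. Suppose that the box 0 is defective or odd. We claim that some contour $Z$ has a box within distance $|Z|$ of 0. This is clear in the first case.

In the second case, the nearest-neighbor component of 0 among the nondefective boxes consists of odd boxes, so it is finite. By Lemma A.4, its outer boundary is contained in one cluster. That boundary is connected by steps of length 1 and meets both halves of the first coordinate axis. This proves the claim.

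A contour is a connected set in a graph on units of degree at most $21^dq$. So there are at most $(2n+1)^dq(e21^dq)^n$ possibilities for such a $Z$ with $|Z|=n$. By Lemma 5.1,
$$P\{\text{the box 0 is defective or odd}\}\le\sum_{n\ge1}(2n+1)^dq\,(e21^dq)^ne^{-Kn/5}\le\frac13 ,$$
uniformly in $\Lambda$.

Passing to a weak limit gives a Gibbs measure under which the unit $(0,0)$ is even with probability at least $2/3$. Its translate by $e_1$ is a Gibbs measure under which that unit is odd with probability at least $2/3$. The two measures are different. □

**6. Discussion.** Theorem 2.1 shows that vertex-transitivity does not force the hard-core phase transition to be monotone, even for finite-range, translation-invariant models on $\mathbb Z^2$. The restriction $d\ge2$ is necessary. On $\mathbb Z$, a finite-range hard-core model has a primitive transfer matrix, and so a unique Gibbs measure at every activity.

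The theorem does not decide the conjecture for the nearest-neighbor lattice. The graph $G_h$ contains triangles, and the row edges that create them are essential to the proof of uniqueness. We do not know whether a bipartite vertex-transitive graph can have a nonmonotone transition. Our result shows that a proof for the nearest-neighbor lattice must use more than translation invariance and finite range, while [2] shows that bipartiteness alone is also insufficient.

We make no claim about $G_h$ at activities above 1, and we have not tried to minimize its degree. Proving high-density disorder for long rods remains open as far as we know.

## APPENDIX

LEMMA A.1. *In an interval of $n$ cells, the number of admissible sets that use colors from a given set of size $k\ge1$ and have exactly $w$ changes is at most $k2^n(nk2^{-\ell})^w/w!$.*

PROOF. Specify the $w$ cells that hold the first particles of the changes, and the $w+1$ successive colors. Each specified cell is occupied and is followed by $\ell-1$ empty cells. It remains to say which of the other $n-w\ell$ cells are occupied. The number is thus at most $\binom nwk^{w+1}2^{n-w\ell}$. □

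The next lemma is an instance of the standard canonical path argument.

LEMMA A.2. *Let $\mathbb Z/q\mathbb Z$ be partitioned into $\mathcal O$, $\mathcal E$ and $\mathcal N$. Suppose that $c-c'\notin E$ for all $c\in\mathcal O$ and $c'\in\mathcal E$. Then $|\mathcal O||\mathcal E|\le10h\,q\,|\mathcal N|$.*

PROOF. For $0\le t<q$, join $c$ to $c+t$ by adding the $10h$ terms of the binary expansion of $t$ one at a time. Each step lies in $E$, so every such path from $\mathcal O$ to $\mathcal E$ meets $\mathcal N$. For each $1\le k\le10h$, a given color is reached at step $k$ by exactly $q$ pairs $(c,t)$. □

LEMMA A.3. *Removing $f$ edges with both ends in $\Lambda$ multiplies the total weight of the configurations with given values outside $\Lambda$ by at most $(1+\lambda^2)^f$.*

PROOF. It suffices to treat one edge. The new configurations are those that contain both its ends. Deleting these two particles maps them injectively to old configurations, and divides the weight by $\lambda^2$. □

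The last lemma is known; see [3, Lemma 2.1] and [13].

LEMMA A.4. *Let $d\ge2$, and let $V\subset\mathbb Z^d$ be finite and nearest-neighbor connected. If $O$ is a nearest-neighbor component of $\mathbb Z^d\setminus V$, then the set of points of $O$ with a nearest neighbor in $V$ is connected by steps of maximum norm 1.*

## REFERENCES

[1] Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. *J. Roy. Statist. Soc. Ser. B* **36** 192–236.

[2] Brightwell, G. R., Häggström, O. and Winkler, P. (1999). Nonmonotonic behavior in hard-core and Widom–Rowlinson models. *J. Statist. Phys.* **94** 415–435.

[3] Deuschel, J.-D. and Pisztora, A. (1996). Surface order large deviations for high-density percolation. *Probab. Theory Related Fields* **104** 467–482.

[4] Disertori, M. and Giuliani, A. (2013). The nematic phase of a system of long hard rods. *Comm. Math. Phys.* **323** 143–175.

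[5] Dobrushin, R. L. (1968). The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. *Funct. Anal. Appl.* **2** 302–312.

[6] Dobrushin, R. L. and Shlosman, S. B. (1985). Constructive criterion for the uniqueness of Gibbs field. In *Statistical Physics and Dynamical Systems* 347–370. Birkhäuser, Boston.

[7] Georgii, H.-O., Häggström, O. and Maes, C. (2001). The random geometry of equilibrium phases. In *Phase Transitions and Critical Phenomena* **18** 1–142. Academic Press, London.

[8] Ghosh, A. and Dhar, D. (2007). On the orientational ordering of long rods on a lattice. *Europhys. Lett.* **78** 20003.

[9] Häggström, O. (2002). A monotonicity result for hard-core and Widom–Rowlinson models on certain $d$-dimensional lattices. *Electron. Comm. Probab.* **7** 67–78.

[10] Kelly, F. P. (1985). Stochastic models of computer communication systems. *J. Roy. Statist. Soc. Ser. B* **47** 379–395.

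[11] Ruelle, D. (1971). Existence of a phase transition in a continuous classical system. *Phys. Rev. Lett.* **27** 1040–1041.

[12] Runnels, L. K. and Lebowitz, J. L. (1974). Phase transitions of a multicomponent Widom–Rowlinson model. *J. Math. Phys.* **15** 1712–1717.

[13] Timár, Á. (2013). Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* **141** 475–480.

[14] van den Berg, J. and Steif, J. E. (1994). Percolation and the hard-core lattice gas model. *Stochastic Process. Appl.* **49** 179–197.
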